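\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\la}{\langle\lambda\rangle}

\begin{document}

\title{\bf Completeness of Darboux Transformations for the Hirota equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Darboux transformation turns one solution of the Hirota equation into a family of new ones, given by quasideterminants. We determine when this procedure approximates all solutions. Fix any seed and any bounded sequence of eigenvalues $\lambda_j$ in the upper half-plane. If $\sum\Im\lambda_j=\infty$, then every smooth solution on a convex region of the $(x,t)$-plane is a locally uniform limit, with all derivatives, of $n$-fold transforms of the seed with eigenvalues $\lambda_1,\dots,\lambda_n$. If the sum is finite, the iteration converges as $n\to\infty$ and the transforms have compact closure. In particular, the multisolitons are dense among all solutions, and so are the rational solutions on any one plane wave. The results include the focusing nonlinear Schr\"odinger and complex modified Korteweg--de Vries equations.
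\end{abstract}

\quad\emph{Keywords:} Hirota equation; Darboux transformation; Quasideterminants; Runge approximation.
\vspace{2mm}

\quad 2020 Mathematics Subject Classification: 35C08, 35Q55, 37K10, 37K35

\section{Introduction}

Integrable wave equations have large families of explicit solutions. A basic example is the Hirota equation (HE) \cite{H73}
\begin{equation}\label{HE}
 iq_t+\alpha\left(q_{xx}+2|q|^2q\right)+i\beta\left(q_{xxx}+6|q|^2q_x\right)=0,\qquad \alpha,\beta\in\mathbb{R},
\end{equation}
a model for short optical pulses \cite{KH87}. For $\beta=0$ it is the focusing nonlinear Schr\"odinger (NLS) equation, and for $\alpha=0$ it is the complex modified Korteweg--de Vries (KdV) equation.

Explicit solutions of \eqref{HE} are usually built with the Darboux transformation (DT) \cite{MS}. Multisolitons, breathers and rogue waves were obtained in this way in \cite{ASN,Tao}, and Yilmaz \cite{Y} expressed the $n$-fold DT of an arbitrary seed as a single quasideterminant. For the NLS equation, repeated eigenvalues were treated in \cite{GLL,BM19}. Terng and Uhlenbeck \cite{TU} described the DT as an action of rational loops, which links it to the loop group theory of Segal and Wilson \cite{SW}. For fixed $n$ and a fixed seed, all these families are finite-dimensional.

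Several limits $n\to\infty$ have been studied. Solutions with infinitely many solitons were constructed for the KdV equation in \cite{GKZ} and for the NLS equation in \cite{Kam}. Marchenko \cite{Mar} studied locally uniform limits of reflectionless Schr\"odinger potentials, and Lundina and Marchenko \cite{LM} proved compactness for NLS multisolitons of a fixed finite density. Rescaled transforms of high order converge to rogue waves of infinite order, even for an arbitrary seed \cite{BLM,BM22}. Random eigenvalues and the spectral theory of these limits are the subject of the recent papers \cite{GMM,BLaM}. These works describe special classes of limits.

It is natural to ask whether the explicit solutions are dense among \emph{all} solutions. For a linear equation with constant coefficients, Malgrange \cite{Mal} proved that exponential polynomial solutions are dense on every convex open set. In general relativity, Hauser and Ernst \cite{HEr} proved a transitivity theorem for the Geroch group near the symmetry axis. Quaschner and Steneker \cite{QS} recently raised the density question for finite-gap solutions of a class of equations containing the KdV equation. They proved that, for KdV and related systems, any finite jet of the initial data at one point can be matched.

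In this paper we answer the density question for the Darboux transforms of \eqref{HE}, in the topology of locally uniform convergence of all derivatives in space and time. Our main result, Theorem \ref{main}, states that for any seed and any bounded sequence $\lambda_j$ in the upper half-plane,
\[
 \text{the transforms with eigenvalues }\lambda_1,\dots,\lambda_n\text{ are dense}\quad\Longleftrightarrow\quad\sum_{j=1}^\infty\Im\lambda_j=\infty .
\]
The eigenvalues are prescribed, and only the eigenfunctions are chosen. Neither the seed nor the target has to be small, decaying, analytic or globally defined. The criterion is the failure of the Blaschke condition, so the theorem is a nonlinear counterpart of the M\"untz--Sz\'asz theorem. To our knowledge it is new also for the NLS equation.

The proof uses several known devices. We normalise eigenfunctions at a base point as in \cite{TU,BM19}, and at the vertices of a polygon as in the method of Fokas \cite{F}. We allow functions that are not holomorphic in $\lambda$ and estimate their $\db$-derivatives, as in \cite{MM}. We also use the rounding argument of Beck and Fiala \cite{BF}. The main new steps are Proposition \ref{dense} and its use in Section \ref{proofa}.

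The rest of this section fixes notation. Section \ref{HEqn} describes the eigenfunctions of the HE for large $\lambda$. Section \ref{DTs} recalls the DT and studies products of Darboux matrices with prescribed eigenvalues. The main theorem is stated and proved in Section \ref{SHE}. It is applied to zero and non-zero seeds in Section \ref{ParS}, and Section \ref{Con} concludes.

\subsection{Quasideterminants and quaternions}

For an invertible square matrix $A$, a column $b$, a row $c$ and a scalar $d$, the quasideterminant \cite{GGRW} expanded about $d$ is
\[
 \left|\begin{array}{cc}A&b\\ c&\boxed{d}\end{array}\right|=d-cA^{-1}b .
\]
An asterisk denotes entrywise complex conjugation, a dagger the Hermitian conjugate, and $|\cdot|$ the operator norm. Put
\[
 J=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 \mathbb{H}=\left\{\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}:a,b\in\mathbb{C}\right\}.
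\]
The real algebra $\mathbb{H}$ is the algebra of quaternions. Its traceless part is $\su\cong\mathbb{R}^3$, with unit sphere $\Sp=\{\nu\in\su:\nu^2=-I\}$.

We call a $2\times2$ matrix function of $\lambda$ \emph{symmetric} if $f(\lambda)=Sf(\lambda^*)^*S^{-1}$, that is, if
\begin{equation}\label{sym}
 f(\lambda)=\begin{pmatrix}a(\lambda)&-b(\lambda^*)^*\\ b(\lambda)&a(\lambda^*)^*\end{pmatrix}
\end{equation}
for some functions $a,b$. Symmetry is preserved by sums, products, inverses and $\db=\partial/\partial\lambda^*$. A Laurent series is symmetric exactly when its coefficients lie in $\mathbb{H}$.

\subsection{The Cauchy transform}

Let $\la=1+|\lambda|$ and
\[
 \mathcal{C}f(\lambda)=\frac1\pi\int_{\mathbb{C}}\frac{f(\lambda')}{\lambda-\lambda'}\,d^2\lambda' .
\]
If $f$ is continuous and $|f|\le\delta\la^{-4}$, then $\db\mathcal{C}f=f$ in the sense of distributions, and
\begin{equation}\label{cauchy}
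 |\mathcal{C}f|\le C_0\delta\la^{-1},\qquad \lim_{\lambda\to\infty}\lambda\,\mathcal{C}f(\lambda)=\frac1\pi\int_{\mathbb{C}}f\,d^2\lambda ,
\end{equation}
with an absolute constant $C_0$. The operator $\mathcal{C}$ commutes with the involution $f\mapsto Sf(\lambda^*)^*S^{-1}$.

\section{Hirota equation}\label{HEqn}

Fix any real $\alpha,\beta$ and a convex open set $\Omega\subset\mathbb{R}^2$, with points $p=(x,t)$. After a translation we may assume that $0\in\Omega$. Let $\Sol(\Omega)$ be the set of smooth solutions of \eqref{HE} on $\Omega$, with the topology of locally uniform convergence of all derivatives. It is a complete separable metric space. By \eqref{HE}, convergence of all $x$-derivatives implies convergence in $\Sol(\Omega)$.

By a \emph{polygon} we mean a compact convex polygon $K\subset\Omega$ with $0$ in its interior. Every compact subset of $\Omega$ lies in a polygon.

\subsection{Lax pair}

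Put $\omega(\lambda)=2\alpha\lambda^2+4\beta\lambda^3$ and $\vartheta(p,\lambda)=\lambda x+\omega(\lambda)t$. Equation \eqref{HE} is the compatibility condition of the system $\phi_x=X\phi$, $\phi_t=T\phi$ \cite{Tao,Y}, where
\begin{align*}
 X&=-\lambda J+R,\qquad R=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\\
 T&=-\omega J+(2\alpha\lambda+4\beta\lambda^2)R+(\alpha+2\beta\lambda)\left(|q|^2J+JR_x\right)-\beta\left([R,R_x]+R_{xx}+2|q|^2R\right).
\end{align*}
We write $A=X\,dx+T\,dt$, and add a subscript when the solution has to be specified. For $q\in\Sol(\Omega)$ let $\Phi_q(p,\lambda)$ be the matrix solution of
\[
 d\Phi_q=A_q\Phi_q,\qquad \Phi_q(0,\lambda)=I .
\]
It is entire in $\lambda$. Since $X$ and $T$ are polynomials in $\lambda$ with coefficients in $\su$, it is symmetric and has determinant one.

\subsection{Eigenfunctions for large $\lambda$}

The first lemma is the standard formal diagonalisation of the Lax pair (compare \cite{FT}).

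\begin{lemma}\label{formal}
For $q\in\Sol(\Omega)$ there is a formal series $\Gamma=I+\sum_{k\ge1}\Gamma_k\lambda^{-k}$, with smooth $\Gamma_k:\Omega\to\mathbb{H}$, such that
\[
 d\Gamma=A\Gamma+\Gamma J\,d\vartheta,\qquad [J,\Gamma_1]=R .
\]
\end{lemma}

\begin{proof}
We first work with polynomials in $q,q^*$ and their $x$-derivatives, on which $\partial_t$ acts through \eqref{HE}. Define off-diagonal matrices $F_k$ and diagonal matrices $D_k$, $k\ge1$, by
\[
 [J,F_1]=R,\qquad D_k=RF_k,\qquad [J,F_{k+1}]=-F_{k,x}-\sum_{i+j=k}F_iD_j .
\]
They lie in $\mathbb{H}$ and vanish when $q=0$. The series $F=I+\sum F_k\lambda^{-k}$ and $D=\sum D_k\lambda^{-k}$ satisfy $F^{-1}(XF-F_x)=-\lambda J+D$. For $T'=F^{-1}(TF-F_t)$, the compatibility condition becomes
\[
 D_t-T'_x+[-\lambda J+D,T']=0 .
\]
If the off-diagonal part of $T'$ were non-zero, its leading coefficient would commute with $J$, which is impossible. Hence $T'$ is diagonal and $T'_x=D_t$. The coefficients of the non-negative powers of $\lambda$ in $T'$ are thus differential polynomials with zero $x$-derivative, so they are constants. Setting $q=0$ shows that this part of $T'$ is $-\omega J$.

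The diagonal form $\Delta=D\,dx+(T'+\omega J)\,dt$ is therefore closed and contains only negative powers of $\lambda$. The series $\Gamma=F\exp\int_0^p\Delta$ has the required properties.
\end{proof}

In general $\Gamma$ diverges. The next lemma replaces it by a true eigenfunction which is almost holomorphic at infinity. This is where convexity is used.

\begin{lemma}\label{almost}
Let $q\in\Sol(\Omega)$, let $K$ be a polygon and let $N\ge1$. There is a smooth symmetric function $m_q(\lambda)$, defined for large $|\lambda|$ and independent of $p$, such that $Y_q=\Phi_q\,m_q\,e^{J\vartheta}$ satisfies
\[
 Y_q=I+\Gamma_1\lambda^{-1}+O(|\lambda|^{-2}),\qquad \db Y_q=O(|\lambda|^{-N})
\]
as $\lambda\to\infty$, uniformly for $p\in K$.
\end{lemma}

\begin{proof}
Let $\widehat\Gamma$ be $\Gamma$ truncated after the term in $\lambda^{-N-4}$. It is invertible on $K$ for large $|\lambda|$. Since $A$ and $d\vartheta$ have degree at most three in $\lambda$,
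\[
 B=\widehat\Gamma^{-1}\left(A\widehat\Gamma+\widehat\Gamma J\,d\vartheta-d\widehat\Gamma\right)=O(|\lambda|^{-N-2})\quad\text{on }K .
\]
For any matrix $m(\lambda)$, the function $Z=\widehat\Gamma^{-1}\Phi_q\,m\,e^{J\vartheta}$ satisfies $dZ=BZ-[J,Z]\,d\vartheta$. Its first column $z$ depends only on the first column of $m$, does so linearly, and obeys
\[
 dz=Bz+\diag(0,2i)\,z\,d\vartheta .
\]

For a vertex $v$ of $K$ take $m^v=\Phi_q(v,\lambda)^{-1}\widehat\Gamma(v,\lambda)e^{-J\vartheta(v,\lambda)}$. The corresponding column $z^v$ is holomorphic in $\lambda$ and equals $e_1=(1,0)^T$ at $p=v$. Integration along the segment from $v$ to $p$ gives
\[
 z^v(p)=e_1+\int_v^p\diag\left(1,e^{2i(\vartheta(p)-\vartheta(p'))}\right)B(p')\,z^v(p') .
\]
Let $L_v$ be the set of $\lambda$ for which $\Im(\vartheta(v',\lambda)-\vartheta(v,\lambda))\ge-1$ for every vertex $v'$. The function $\vartheta$ is linear in $p$. So for $\lambda\in L_v$, $p\in K$ and $p'$ on the segment $[v,p]$, we have $\Im(\vartheta(p)-\vartheta(p'))\ge-1$, and the exponential has modulus at most $e^2$. Gronwall's inequality now gives
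\begin{equation}\label{zv}
 z^v-e_1=O(|\lambda|^{-N-2}),\qquad p\in K,\quad \lambda\in L_v .
\end{equation}

Choose a smooth $\varrho:\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and put
\[
 \widetilde\chi_v(\lambda)=\prod_{v'}\varrho\big(\Im(\vartheta(v',\lambda)-\vartheta(v,\lambda))\big),\qquad
 \chi_v=\widetilde\chi_v\Big/\sum_{v'}\widetilde\chi_{v'} .
\]
The denominator is at least $1$, because $\widetilde\chi_v=1$ for a vertex that minimises $\Im\vartheta(\cdot,\lambda)$. Thus $\sum_v\chi_v=1$, the support of $\chi_v$ lies in $L_v$, and $\db\chi_v=O(|\lambda|^2)$.

Let $m_q$ be the symmetric function with first column $\sum_v\chi_vm^ve_1$. Then $z=\sum_v\chi_vz^v$, and by \eqref{zv}
\[
 z-e_1=O(|\lambda|^{-N-2}),\qquad \db z=\sum_v(\db\chi_v)(z^v-e_1)=O(|\lambda|^{-N}) .
\]
Now $Z$ is symmetric, so \eqref{sym} gives the same bounds for $Z-I$ and $\db Z$. Since $Y_q=\widehat\Gamma Z$, the lemma follows.
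\end{proof}

\section{Darboux transformations}\label{DTs}

From now on $\lambda_j=\xi_j+i\eta_j$, $j\ge1$, is a sequence with $\eta_j>0$ and $|\lambda_j|\le r$. Repetitions are allowed.

\subsection{Darboux transformation}

Let $q\in\Sol(\Omega)$ and let $(\varphi_1,\psi_1)^T$ be a non-zero solution of the Lax pair at $\lambda=\lambda_1$. It vanishes nowhere. Put
\begin{equation}\label{theta}
 \theta_1=\begin{pmatrix}\varphi_1&\psi_1^*\\ \psi_1&-\varphi_1^*\end{pmatrix},\qquad
 \Lambda_1=\begin{pmatrix}\lambda_1&0\\0&\lambda_1^*\end{pmatrix},\qquad
 a_1=\theta_1\Lambda_1\theta_1^{-1}=\xi_1+\eta_1\nu_1 .
\end{equation}
The matrix $\theta_1$ is a positive multiple of a unitary matrix, so $\nu_1=\theta_1J\theta_1^{-1}$ is a smooth map from $\Omega$ to $\Sp$. We use the classical Darboux theorem in the following form \cite{MS,Tao,Y}: \emph{the formula
\begin{equation}\label{DT}
 R_{[2]}=R-[J,a_1],\qquad\text{that is,}\qquad q_{[2]}=q-2i\eta_1(\nu_1)_{12},
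\end{equation}
defines a solution of \eqref{HE}, and multiplication by $\lambda-a_1$ maps solutions of the Lax pair of $q$ to solutions of the Lax pair of $q_{[2]}$.} Comparing values at the origin, we obtain
\begin{equation}\label{frame}
 \Phi_{q_{[2]}}(p,\lambda)\,\big(\lambda-a_1(0)\big)=\big(\lambda-a_1(p)\big)\,\Phi_q(p,\lambda) .
\end{equation}
From $\theta_{1,x}=(R-Ja_1)\theta_1$ we also get
\begin{equation}\label{ric}
 \nu_{1,x}=[R,\nu_1]-[J,\nu_1]\,a_1 .
\end{equation}
The solution $q_{[2]}$ is determined by $q$, $\lambda_1$ and $\sigma_1=\nu_1(0)$, and it depends continuously on $q$ and $\sigma_1$. Every $\sigma_1\in\Sp$ occurs.

\subsection{Iteration of Darboux transformations}

Starting from $q_{[1]}=q$, we obtain $q_{[j+1]}$ from $q_{[j]}$ by a DT with eigenvalue $\lambda_j$ and parameter $\sigma_j=\nu_j(0)\in\Sp$. Let $\mathcal{D}_n(q)$ be the set of all $n$-fold transforms $q_{[n+1]}$. It is a continuous image of $\Sp^n$. We call
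\begin{equation}\label{P}
 P(\lambda)=(\lambda-\xi_n-\eta_n\sigma_n)\cdots(\lambda-\xi_1-\eta_1\sigma_1)
\end{equation}
a \emph{Darboux polynomial} of degree $n$. By \eqref{DT} and \eqref{frame},
\begin{equation}\label{iter}
 \Phi_{q_{[n+1]}}P\,\Phi_q^{-1}=(\lambda-a_n)\cdots(\lambda-a_1),\qquad R_{[n+1]}=R-\Big[J,\sum_{j=1}^na_j\Big].
\end{equation}

Suppose that $\lambda_1,\dots,\lambda_n$ are distinct. Then $(\lambda_j-a_{j-1})\cdots(\lambda_j-a_1)$ is invertible, so every eigenfunction of $q_{[j]}$ at $\lambda_j$ comes from an eigenfunction $(\varphi_j,\psi_j)^T$ of the seed. Hence $\mathcal{D}_n(q)$ is exactly the set of quasideterminant solutions of \cite{Y},
\begin{equation}\label{quasi}
 q_{[n+1]}=q+2i\left|\begin{array}{cc}\widehat\Theta&e_{2n}\\ \varphi^{(n)}&\boxed{0}\end{array}\right| .
\end{equation}
Here $\theta_j,\Lambda_j$ are formed as in \eqref{theta}, the $(i,j)$ block of $\widehat\Theta$ is $\theta_j\Lambda_j^{i-1}$, $\varphi^{(n)}$ is the first row of $(\theta_1\Lambda_1^n,\dots,\theta_n\Lambda_n^n)$, and $e_{2n}$ is the last standard basis vector of $\mathbb{C}^{2n}$.

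\subsection{Darboux polynomials with prescribed eigenvalues}

For $|\lambda|>r$ define
\[
 f_j(\lambda)=\frac1{2i}\log\frac{\lambda-\lambda_j^*}{\lambda-\lambda_j}=\sum_{k\ge1}\frac{\Im\lambda_j^k}{k}\,\lambda^{-k}.
\]
Since $|\Im\lambda_j^k|\le k\eta_jr^{k-1}$, we have $|f_j|\le\eta_j/(|\lambda|-r)$. For $\sigma\in\Sp$,
\begin{equation}\label{exp}
 e^{-f_j\sigma}=\cos f_j-\sigma\sin f_j=\frac{\lambda-\xi_j-\eta_j\sigma}{\sqrt{(\lambda-\lambda_j)(\lambda-\lambda_j^*)}},
\end{equation}
where the root behaves like $\lambda$ at infinity.

The following lemma, proved by the method of \cite{BF}, allows us to dispose of eigenvalues that are not needed.

\begin{lemma}\label{signs}
Let $\mathcal{K}$ be the set of series $\sum_{k\ge1}s_k\lambda^{-k}$ with real coefficients $|s_k|\le2r^k$. For every finite set $\mathcal{I}$ of indices there are signs $\epsilon_j=\pm1$ such that $\sum_{j\in\mathcal{I}}\epsilon_jf_j\in\mathcal{K}$.
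\end{lemma}

\begin{proof}
Consider the linear forms $l_k(y)=\sum_{j\in\mathcal{I}}y_j\Im\lambda_j^k$ on the cube $[-1,1]^{\mathcal{I}}$, and start at $y=0$. Suppose that exactly $d\ge1$ coordinates lie in $(-1,1)$. Move these coordinates in a non-zero direction which preserves $l_1,\dots,l_{d-1}$, until one of them reaches $\pm1$. Repeating this step, we arrive at a vertex $\epsilon$ of the cube.

The form $l_k$ stays zero as long as $d>k$. After that, at most $k$ coordinates change, each by at most $2$ in total. Therefore $|l_k(\epsilon)|\le2kr^k$, which is the assertion.
\end{proof}

\begin{proposition}\label{dense}
Suppose that $\sum\eta_j=\infty$. Let $g$ be symmetric and holomorphic near $\infty$, with $g(\infty)=I$. Then there are $\rho_1>r$, Darboux polynomials $P_n$ of degree $n=1,2,\dots$, and scalar functions $\kappa_n$, holomorphic on $|\lambda|\ge\rho_1$ with $\lambda^n\kappa_n(\lambda)\to1$ as $\lambda\to\infty$, such that $\kappa_nP_n\to g$ uniformly on $|\lambda|\ge\rho_1$.
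\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} The scalar $\sqrt{\det g}$ can be absorbed in $\kappa_n$. So we may assume that $g=e^{\Xi}$, where $\Xi$ is symmetric, traceless, holomorphic near $\infty$ and zero at $\infty$.

For $a,b\in\mathbb{H}$ with $d=a^\dagger-b\ne0$ we have the permutability identity (compare \cite{TU})
\[
 (\lambda-a)(\lambda-b)=(\lambda-d^{-1}bd)(\lambda-d^{-1}ad).
\]
Indeed, $d$ commutes with $a+b$, and $bad=dab$. If $d=0$, then $a$ and $b$ have the same eigenvalues. Consequently a product of the $n$ factors in \eqref{P}, taken in any order, is again a Darboux polynomial. By \eqref{exp}, it suffices to approximate $g$ by products of $e^{-f_1\sigma_1},\dots,e^{-f_n\sigma_n}$ in any order.

\emph{Step 2: blocks of eigenvalues.} Divide the positive integers into consecutive finite blocks $\mathcal{B}$ with $1\le\sum_{j\in\mathcal{B}}\eta_j\le1+r$. This is possible because $\sum\eta_j=\infty$. The functions $f_{\mathcal{B}}=\sum_{j\in\mathcal{B}}f_j$ are bounded by $(1+r)/(|\lambda|-r)$. By Montel's theorem, along a sequence of distinct blocks they converge, locally uniformly on $\{|\lambda|>r\}\cup\{\infty\}$, to a function $f$. It has real Laurent coefficients and vanishes at $\infty$, and its coefficient of $\lambda^{-1}$ is at least $1$.

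Thus $\zeta=\sin2f$ is a local coordinate at $\infty$. Choose a neighbourhood $\mathcal{U}\subset\{|\lambda|>r\}\cup\{\infty\}$ of $\infty$ on which $\Xi$ is holomorphic and which $\zeta$ maps conformally onto a disc centred at $0$. Fix $\rho_1>r$ with $\{|\lambda|\ge\rho_1\}\subset\mathcal{U}$. Let $\mathcal{A}$ be the real Banach algebra of symmetric functions that are continuous on $|\lambda|\ge\rho_1$ and holomorphic on $|\lambda|>\rho_1$ and at $\infty$, with the supremum norm.

\emph{Step 3: the group generated by $f$.} Let $\mathcal{W}\subset\mathcal{A}$ be the group of all words $e^{f\tau_1}\cdots e^{f\tau_\ell}$ of even length $\ell$, with $\tau_i\in\Sp$. Its elements have determinant one, so its closure $\overline{\mathcal{W}}$ is also a group. Put
\[
 \mathfrak{l}=\{\Upsilon\in\mathcal{A}:e^{y\Upsilon}\in\overline{\mathcal{W}}\text{ for all }y\in\mathbb{R}\}.
\]
By the Lie product and commutator formulae, which hold in any Banach algebra, $\mathfrak{l}$ is a closed real Lie algebra. It contains $\gamma'(0)$ for every smooth curve $\gamma$ in $\overline{\mathcal{W}}$ with $\gamma(0)=I$, because $\gamma(y/k)^k\to e^{y\gamma'(0)}$ as $k\to\infty$.

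For orthogonal $\tau,\tau'\in\Sp$, take
\[
 \gamma_\pm(y)=e^{f(\pm\tau\cos y+\tau'\sin y)}\,e^{\mp f\tau},\qquad
 \gamma_\pm'(0)=\tau'\sin f\,(\cos f\mp\tau\sin f).
\]
The sum of the two derivatives is $\zeta\tau'$, so $\zeta\,\su\subset\mathfrak{l}$. As $[\su,\su]=\su$, it follows that $\zeta^k\su\subset\mathfrak{l}$ for all $k\ge1$.

A symmetric traceless function which is holomorphic on $\mathcal{U}$ and zero at $\infty$ is a power series in $\zeta$, with coefficients in $\su$ and no constant term. The series converges in $\mathcal{A}$, so the function belongs to $\mathfrak{l}$. This applies to $\Xi$, and to $sJ$ for $s\in\mathcal{K}$. Hence
\begin{equation}\label{targets}
 g\,e^{sJ}\in\overline{\mathcal{W}}\qquad\text{for all }s\in\mathcal{K}.
\end{equation}

\emph{Step 4: using exactly $\lambda_1,\dots,\lambda_n$.} Let $\varepsilon>0$. Since $\rho_1>r$, the functions \eqref{targets} form a compact subset of $\mathcal{A}$. So there is a finite set of words such that each of these functions is within $\varepsilon$ of one of them. By appending pairs $e^{f\tau}e^{-f\tau}$, we may give all these words the same length $\ell$.

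By Step 2 we can choose distinct blocks $\mathcal{B}_1,\dots,\mathcal{B}_\ell$ such that replacing $e^{f\tau_1}\cdots e^{f\tau_\ell}$ by
\begin{equation}\label{word}
 W=e^{f_{\mathcal{B}_1}\tau_1}\cdots e^{f_{\mathcal{B}_\ell}\tau_\ell}
\end{equation}
changes each of these finitely many words by less than $\varepsilon$.

Let $n$ be any integer larger than all the indices in these blocks, and let $\mathcal{I}$ consist of the remaining indices up to $n$. Lemma \ref{signs} gives $s=\sum_{j\in\mathcal{I}}\epsilon_jf_j\in\mathcal{K}$. For this $s$, one of the products \eqref{word} satisfies $\|W-ge^{sJ}\|\le2\varepsilon$. Therefore
\[
 \|We^{-sJ}-g\|\le2\varepsilon\sup_{s'\in\mathcal{K}}\|e^{-s'J}\| .
\]
Finally, $We^{-sJ}$ is a product of $e^{-f_1\sigma_1},\dots,e^{-f_n\sigma_n}$ in some order, with $\sigma_j=-\tau_i$ for $j\in\mathcal{B}_i$ and $\sigma_j=\epsilon_jJ$ for $j\in\mathcal{I}$. So the distance in $\mathcal{A}$ from $g$ to the set of such products tends to zero as $n\to\infty$.
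\end{proof}

\section{Constructing All Solutions of the Hirota Equation}\label{SHE}

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb{R}^2$ be convex and open, let $q\in\Sol(\Omega)$, and let $\lambda_j=\xi_j+i\eta_j$ be a bounded sequence with $\eta_j>0$.
\begin{enumerate}
\item[\rm(a)] If $\sum\eta_j=\infty$, then for every $u\in\Sol(\Omega)$ there are $u_n\in\mathcal{D}_n(q)$, $n=1,2,\dots$, such that $u_n\to u$ in $\Sol(\Omega)$.
\item[\rm(b)] If $\sum\eta_j<\infty$, then for every choice of $\sigma_1,\sigma_2,\ldots\in\Sp$ the iterates $q_{[n]}$ converge in $\Sol(\Omega)$. The closure of $\bigcup_n\mathcal{D}_n(q)$ is compact, and consists of the finite transforms and these limits. Its elements $u$ satisfy
\begin{equation}\label{bound}
 |u-q|\le2\sum_{j=1}^\infty\eta_j ,
\end{equation}
and at any given point one of them attains equality.
\end{enumerate}
In particular, $\bigcup_n\mathcal{D}_n(q)$ is dense in $\Sol(\Omega)$ if and only if $\sum\eta_j=\infty$.
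\end{theorem}

Part (a) is the main assertion. Part (b) is elementary, and the bound \eqref{bound} and its sharpness are well known for finitely many solitons (see \cite[Section 3]{GMM}).

\subsection{Comparison of two solutions}

The next lemma says that two solutions are close if their Lax pairs are related by a gauge transformation that is nearly holomorphic in $\lambda$.

\begin{lemma}\label{compare}
Let $u\in\Sol(\Omega)$, let $K$ be a polygon and let $k\ge0$. There are $\delta_0,C>0$, depending only on $u,K,k$, with the following property. Let $u'\in\Sol(\Omega)$, let $H:\mathbb{C}\to GL_2(\mathbb{C})$ be smooth, and put
\[
 E=\Phi_{u'}H\Phi_u^{-1},\qquad w=\Phi_u\,H^{-1}(\db H)\,\Phi_u^{-1}.
\]
Suppose that for each $p\in K$:
\begin{enumerate}
\item[\rm(i)] $E=I+E_1\lambda^{-1}+O(|\lambda|^{-2})$ as $\lambda\to\infty$, with $[J,E_1]=R_{u'}-R_u$;
\item[\rm(ii)] $|w|\le\delta\la^{-k-4}$ on $\mathbb{C}$, where $\delta\le\delta_0$ does not depend on $p$.
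\end{enumerate}
Then $|\partial_x^i(u'-u)|\le C\delta$ on $K$ for $0\le i\le k$.
\end{lemma}

\begin{proof}
Take $\delta_0=\min(1,1/(2C_0))$ and put $\Psi=\db E=Ew$. For fixed $p$, the function $E$ is bounded by (i), so Liouville's theorem gives $E=I+\mathcal{C}\Psi$. By \eqref{cauchy} and (ii), $\sup|E|\le1+\frac12\sup|E|$. Hence $|E|\le2$ and $|\Psi|\le2\delta\la^{-k-4}$. The second formula in \eqref{cauchy} gives
\begin{equation}\label{diff}
 R_{u'}-R_u=\frac1\pi\Big[J,\int_{\mathbb{C}}\Psi\,d^2\lambda\Big],
\end{equation}
which proves the case $i=0$.

Since $\Psi=\Phi_{u'}(\db H)\Phi_u^{-1}$, we have $\Psi_x=X_{u'}\Psi-\Psi X_u$. Let $1\le i\le k$ and assume the estimate for all orders below $i$. The $x$-derivatives of $u'$ of these orders are then bounded on $K$ in terms of $u,K,k$. Repeated use of the equation for $\Psi_x$ gives $|\partial_x^i\Psi|\le C\delta\la^{i-k-4}\le C\delta\la^{-4}$. We may therefore differentiate \eqref{diff} $i$ times under the integral sign, and the estimate of order $i$ follows.
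\end{proof}

\subsection{The divergent case}\label{proofa}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Fix a polygon $K$, an integer $k\ge0$ and $\varepsilon>0$. By a diagonal argument, it is enough to find, for all large $n$, a solution $u_n\in\mathcal{D}_n(q)$ with $|\partial_x^i(u_n-u)|\le\varepsilon$ on $K$ for $i\le k$.

\emph{Step 1: a non-holomorphic gauge transformation from $q$ to $u$.} Apply Lemma \ref{almost} with $N=k+5$ to both $q$ and $u$. For large $|\lambda|$ put
\[
 m=m_um_q^{-1},\qquad M=Y_uY_q^{-1}=\Phi_u\,m\,\Phi_q^{-1}.
\]
Then $m$ is symmetric and, uniformly on $K$,
\begin{gather}
 M=I+M_1\lambda^{-1}+O(|\lambda|^{-2}),\qquad [J,M_1]=R_u-R_q,\label{M1}\\
 \Phi_u\,(\db m)m^{-1}\,\Phi_u^{-1}=(\db M)M^{-1}=O(|\lambda|^{-k-5}).\label{M2}
\end{gather}
At $p=0$ we have $M=m$, so $m\to I$ as $\lambda\to\infty$.

\emph{Step 2: making $m$ holomorphic.} Let $\chi$ be a smooth radial function with values in $[0,1]$, equal to $0$ for $|\lambda|\le1$ and to $1$ for $|\lambda|\ge2$. For large $\rho$ define the smooth symmetric function
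\[
 b(\lambda)=-\chi(\lambda/\rho)\,(\db m)m^{-1},\qquad\lambda\in\mathbb{C}.
\]
By \eqref{M2} there is a constant $C_1$, independent of $\rho$, such that
\begin{equation}\label{b}
 |\Phi_u\,b\,\Phi_u^{-1}|\le C_1\rho^{-1}\la^{-k-4}\qquad\text{on }K\times\mathbb{C}.
\end{equation}
Taking $p=0$ gives the same bound for $b$. We now fix $\rho$ so large that $\delta=2C_1/\rho$ satisfies
\[
 \delta\le\delta_0,\qquad C\delta\le\varepsilon,\qquad C_0\delta\le\tfrac12,
\]
where $\delta_0$ and $C$ are the constants of Lemma \ref{compare}.

By \eqref{cauchy} and the contraction principle, the equation $h=I+\mathcal{C}(hb)$ has a unique bounded continuous solution. It satisfies $|h-I|\le\frac12$, $h\to I$ at infinity, and $\db h=hb$. It is smooth by elliptic regularity and symmetric by uniqueness. For $|\lambda|>2\rho$ we have $\db(hm)=hbm+h\,\db m=0$. Thus
\[
 g=hm
\]
is symmetric, invertible and holomorphic for $|\lambda|>2\rho$, and $g(\infty)=I$.

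\emph{Step 3: choice of the Darboux transforms.} By Proposition \ref{dense} there are $g_n=\kappa_nP_n$ converging to $g$ uniformly on $|\lambda|\ge\rho_1$, and we may assume that $\rho_1>2\rho$. Let $u_n\in\mathcal{D}_n(q)$ be the transform with Darboux polynomial $P_n$. Since $\kappa_n$ is a scalar, \eqref{iter} gives
\begin{equation}\label{G}
 G_n=\Phi_{u_n}g_n\Phi_q^{-1}=I+G_{n,1}\lambda^{-1}+O(|\lambda|^{-2}),\qquad [J,G_{n,1}]=R_{u_n}-R_q .
\end{equation}

\emph{Step 4: comparison of $u_n$ with $u$.} Put
\[
 V_n=I+\chi(\lambda/\rho_1)\left(g_ng^{-1}-I\right),\qquad H_n=V_nh .
\]
As $V_n\to I$ uniformly on $\mathbb{C}$, the smooth function $H_n$ is invertible for large $n$. We check the hypotheses of Lemma \ref{compare} for $u'=u_n$ and $H=H_n$.

For $|\lambda|\ge2\rho_1$ we have $H_n=g_nm^{-1}$, so $E=G_nM^{-1}$. Hypothesis (i) follows from \eqref{M1} and \eqref{G}. Next,
\[
 H_n^{-1}\db H_n=b+h^{-1}V_n^{-1}(\db V_n)\,h .
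\]
Because $g_ng^{-1}$ is holomorphic, $\db V_n$ is supported in the fixed annulus $\rho_1\le|\lambda|\le2\rho_1$ and tends to zero uniformly. On the product of $K$ with this annulus, $\Phi_u$ and $\Phi_u^{-1}$ are bounded. Together with \eqref{b}, this gives (ii) with $\delta=2C_1/\rho$ for all large $n$. The lemma yields $|\partial_x^i(u_n-u)|\le C\delta\le\varepsilon$ on $K$ for $i\le k$.
\end{proof}

The parameters of $u_n$ depend on $n$. However, a single generic iteration already comes arbitrarily close to every solution.

\begin{corollary}\label{generic}
If $\sum\eta_j=\infty$, then for all $(\sigma_j)$ in a dense $G_\delta$ subset of $\Sp^{\mathbb{N}}$, the iterates $q_{[1]},q_{[2]},\dots$ form a dense subset of $\Sol(\Omega)$.
\end{corollary}

\begin{proof}
Let $\mathcal{O}\subset\Sol(\Omega)$ be open and non-empty. The set of sequences $(\sigma_j)$ for which some iterate lies in $\mathcal{O}$ is open, by continuity. It is also dense: given $\sigma_1,\dots,\sigma_n$, apply Theorem \ref{main}(a) to the seed $q_{[n+1]}$ and the eigenvalues $\lambda_{n+1},\lambda_{n+2},\dots$. Now let $\mathcal{O}$ run through a countable base and use Baire's theorem.
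\end{proof}

\subsection{The convergent case}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By \eqref{DT},
\begin{equation}\label{series}
 q_{[n+1]}=q-2i\sum_{j=1}^n\eta_j(\nu_j)_{12}.
\end{equation}
We claim that on each polygon $\partial_x^k\nu_j$ is bounded, uniformly in $j$ and in the parameters. For $k=0$ this holds because $|\nu_j|=1$. Suppose that it holds up to order $k$. By \eqref{series} and $\sum\eta_j<\infty$, the $x$-derivatives of all $q_{[j]}$ up to order $k$ are uniformly bounded. Differentiating $\nu_{j,x}=[R_{[j]},\nu_j]-[J,\nu_j]a_j$, which is \eqref{ric} at step $j$, $k$ times and using $|a_j|\le r$, we obtain the claim for $k+1$.

It follows that \eqref{series} converges in $\Sol(\Omega)$, uniformly in $(\sigma_j)\in\Sp^{\mathbb{N}}$. The limit is thus continuous on the compact space $\Sp^{\mathbb{N}}$. A sequence of finite transforms has either a subsequence in one compact set $\mathcal{D}_n(q)$, or a subsequence along which the order tends to infinity and each parameter converges. In the second case it converges to one of the limits. This proves compactness and the description of the closure.

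The bound \eqref{bound} follows from \eqref{series}. At any one point the values of all the $\nu_j$ can be prescribed freely, and taking them equal to $S$ gives equality. Finally, the plane wave \eqref{plane} below with $c>|q(0)|+2\sum\eta_j$ violates \eqref{bound}, so the closure is not all of $\Sol(\Omega)$.
\end{proof}

\section{Particular solutions}\label{ParS}

\subsection{Solutions for zero seed}

For $q=0$ we have $\Phi_q=e^{-J\vartheta}$. If the eigenvalues are distinct, formula \eqref{quasi} with
\begin{equation}\label{sol}
 \varphi_j=c_je^{-i\vartheta(p,\lambda_j)},\qquad \psi_j=e^{i\vartheta(p,\lambda_j)},\qquad c_j\in\mathbb{C}\setminus\{0\},
\end{equation}
gives the $n$-soliton solutions. By continuity in the eigenfunctions, they are dense in $\mathcal{D}_n(0)$. Theorem \ref{main} therefore has the following consequence.

\begin{corollary}\label{solitons}
Let $\lambda_j$ be a bounded sequence of distinct points in the upper half-plane. The $n$-soliton solutions \eqref{quasi}, \eqref{sol}, $n\ge1$, are dense in $\Sol(\Omega)$ if and only if $\sum\Im\lambda_j=\infty$.
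\end{corollary}

For example, the eigenvalues $\lambda_j=i/j$ give a dense family, while $\lambda_j=i/j^2$ do not. The choice $\lambda_j=i$ for all $j$ in Theorem \ref{main} shows that the multiple-pole solitons with this one eigenvalue are also dense.

Multisolitons are defined on $\mathbb{R}^2$ and decay exponentially in $x$. So we obtain a Runge theorem with no smallness assumption: \emph{every smooth solution of \eqref{HE} on a convex open set is a limit of global solutions that decay rapidly in $x$.}

There is also a statement at fixed time.

\begin{corollary}
Let $\lambda_j$ be as in Corollary \ref{solitons}, with $\sum\Im\lambda_j=\infty$. Every smooth complex function on an open interval is a locally uniform limit, with all derivatives, of $n$-soliton profiles at $t=0$ with eigenvalues $\lambda_1,\dots,\lambda_n$.
\end{corollary}

\begin{proof}
These profiles do not depend on $\alpha$ and $\beta$. Apply Corollary \ref{solitons} with $\alpha=\beta=0$, when every smooth function of $x$ is a solution.
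\end{proof}

\subsection{Solutions for non-zero seed}

For $c>0$ and $\varkappa\in\mathbb{R}$, the HE has the plane wave solution
\begin{equation}\label{plane}
 q=ce^{i\mu},\qquad \mu=\varkappa x+\left[\alpha(2c^2-\varkappa^2)+\beta(\varkappa^3-6\varkappa c^2)\right]t .
\end{equation}
Its transforms with distinct eigenvalues away from the branch point $\lambda_0=-\varkappa/2+ic$ are the multibreathers. By Theorem \ref{main} they are dense under the same condition as in Corollary \ref{solitons}. Repeated transformations at $\lambda_0$ are the usual construction of higher-order rogue waves \cite{Tao,GLL,BM19}. They, too, give a dense family.

\begin{corollary}
Fix a plane wave \eqref{plane} and take $\lambda_j=\lambda_0$ for all $j$. Every element of $\mathcal{D}_n(q)$ is $e^{i\mu}$ times a rational function of $(x,t)$ without real singularities. Every $u\in\Sol(\Omega)$ is a limit of such solutions.
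\end{corollary}

\begin{proof}
The second assertion is Theorem \ref{main}(a). For the first, note that $e^{-J\mu/2}\Phi_q$ solves a system with constant coefficients, whose $x$-matrix is $X_0=-(\lambda+\varkappa/2)J+cS$. The $t$-matrix is traceless, is polynomial in $\lambda$ and commutes with $X_0$. So it equals $v(\lambda)X_0$ for a polynomial $v$, and
\[
 e^{-J\mu/2}\Phi_q=\exp\big((x+v(\lambda)t)X_0\big),\qquad X_0^2=-\big((\lambda+\varkappa/2)^2+c^2\big)I .
\]
Since $X_0^2$ vanishes at $\lambda_0$, all Taylor coefficients of $e^{-J\mu/2}\Phi_q$ at $\lambda_0$ are polynomials in $(x,t)$.

Suppose that the Taylor coefficients of $e^{-J\mu/2}\Phi_{q_{[j]}}$ at $\lambda_0$ are rational in $(x,t)$. Then $e^{-J\mu/2}a_je^{J\mu/2}$ is rational by \eqref{theta}. By \eqref{frame}, the Taylor coefficients of $e^{-J\mu/2}\Phi_{q_{[j+1]}}$ are rational as well. Induction and \eqref{series} show that $e^{-i\mu}q_{[n+1]}$ is rational. It is smooth on $\mathbb{R}^2$ because each DT preserves smoothness.
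\end{proof}

\section{Conclusion}\label{Con}

We have shown that the Darboux solutions of the Hirota equation are complete. From any seed, and with any bounded sequence of eigenvalues satisfying $\sum\Im\lambda_j=\infty$, they approximate every smooth solution on a convex region. When the series converges, the iteration extends to $n=\infty$ and produces only a compact family. Multisolitons, multibreathers and rational solutions can each reproduce an arbitrary wave on a compact part of such a region, to any accuracy.

Three questions are left open. The proof gives no useful bound on the number of transformations needed for a given accuracy. It does not cover non-convex regions. Finally, for unbounded sequences the bound \eqref{bound} still shows that $\sum\Im\lambda_j=\infty$ is necessary for density, but we have not found a necessary and sufficient condition.

\end{document}
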